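\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\bu}{\mathbf u}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\keq}{\kappa^{eq}}
\newcommand{\qu}{/\!\!/}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Wb}{\overline W}

\title[An integral quantum Kirwan map]{An Integral Quantum Kirwan Map and the Quantum Steenrod Operations of Monotone Quotients}
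\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a monotone Hamiltonian $K$-manifold, closed or convex, we construct a rotation-equivariant quantum Kirwan map over the integers. Modulo every prime it intertwines the $K$-equivariant quantum Steenrod operations with those of the symplectic quotient. This removes the contractibility assumption from the theorems of Xu and proves the monotone case of his conjecture. For Fano quiver moduli we determine the map and its kernel, and hence all quantum Steenrod operations at all primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum Steenrod operations of Fukaya \cite{Fu1}, Wilkins \cite{Wi} and Seidel--Wilkins \cite{SW} count holomorphic spheres equivariantly for a rotation of prime order $p$. Only part of this structure is known to follow from ordinary enumerative data. The quantum connection fixes the terms of low degree \cite{SW}, and on a closed monotone manifold its $p$-curvature is the operation attached to $c_1$ (\cite{PS}, see also \cite{Lee}). Further cases are accessible through the Fukaya category under generation hypotheses \cite{Chen,Rez}.

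Xu \cite{Xu} compared the operations on a monotone quotient $V\qu K$ of a \emph{contractible} manifold $V$ with the classical operations on $BK$. He conjectured an extension to general $V$, and pointed out the need to compute the comparison map. In this paper we remove contractibility, we obtain a single comparison map over $\Z$ in place of one for each prime, and we compute this map for Fano quiver moduli.

\subsection{Assumptions and notations}

Throughout, $K$ is a compact connected Lie group and $(V,\omega)$ is a connected Hamiltonian $K$-manifold, with moment map $\mu$ and Borel construction $V_K$.

\begin{hyp}\label{h1}
{\bf (Regular quotient)} The map $\mu$ is proper, and the level set $L=\mu^{-1}(0)$ is nonempty with free $K$-action.
\end{hyp}

Then $L$ and $X=V\qu K=L/K$ are closed connected manifolds.

\begin{hyp}\label{h2}
{\bf (Convex end)} There are an invariant compatible almost complex structure $J_V$, an invariant proper function $f:V\to[0,\infty)$ and a number $C>\max_L f$ with the following properties. In the region $\{f\ge C\}$ the function $f$ is subharmonic on $J_V$-curves, and this region contains no nonconstant $J_V$-sphere.
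\end{hyp}

\begin{hyp}\label{h3}
{\bf (Equivariant monotonicity)} After a positive rescaling, the classes $[\omega+\mu]$ and $c_1^K(TV)$ agree on $\pi_2(V_K)$.
\end{hyp}

Hypothesis \ref{h2} is vacuous if $V$ is closed. The assumptions of \cite{Xu} are Hypotheses \ref{h1} and \ref{h3}, a convexity condition which implies the subharmonicity above, and contractibility, which excludes all spheres. So that setting is a special case of ours.

For a commutative ring $R$ put $QH^*(X;R)=H^*(X;R)[q]$, where $|q|=2$ and a curve of Chern number $d$ has weight $q^d$. Torsion classes are kept. The product on $QH_K^*(V;R)=H_K^*(V;R)[q]$ counts spheres in the fibres of $V_K\to BK$. The classical Kirwan map is $\kappa_0:H_K^*(V)\to H_K^*(L)=H^*(X)$. We write $t\in H^2(BS^1)$ for the first Chern class of the standard representation. The ring $H^*(B\Z_p;\F_p)$ is denoted by $\F_p[t,\theta]$, where $|\theta|=1$, and $\theta^2$ is $t$ for $p=2$ and $0$ otherwise.

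\subsection{Quantum Kirwan map}

\begin{thma}\label{A}
Assume Hypotheses \ref{h1}--\ref{h3}. There is a unital homomorphism of graded $R[q]$-algebras
\[
\kappa:QH_K^*(V;R)\to QH^*(X;R),
\]
natural in $R$, with $\kappa|_{q=0}=\kappa_0$.
\end{thma}

Such a map was proposed by Salamon and studied by Ziltener \cite{Zil}, by means of affine vortices. Woodward \cite{Wo} constructed it over $\mathbb Q$ for projective varieties, and Xu \cite[Theorem A]{Xu} over $\Z$, modulo torsion, for contractible $V$.

We count discs instead, with boundary on the Lagrangian correspondence $L\subset V\times X^-$. The idea of deriving a ring homomorphism from this correspondence is not new. It builds on \cite{WW,Fu2} and appears, in characteristic zero, in work of Lau--Leung--Li \cite{LLL}, of Xiao \cite{Xiao} (who assumes equivariant Kuranishi structures), and of Pomerleano--Teleman \cite{PT} (who also outline a description of the kernel). Our construction needs no virtual technique, and it respects the rotation of the disc.

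\subsection{The equivariant map and the quantum Steenrod operation}

Let $Q\Sigma$ denote the quantum Steenrod operations of $X$, and $Q\Sigma^K$ the $K$-equivariant ones of $V$. They are recalled in Section \ref{s3}. The following is our main result.

\begin{thma}\label{B}
Assume Hypotheses \ref{h1}--\ref{h3}. There is a degree-preserving $R[q,t]$-linear map
\[
\keq:QH_K^*(V;R)[t]\to QH^*(X;R)[t],
\]
natural in $R$, with $\keq(1)=1$, $\keq|_{t=0}=\kappa$ and $\keq|_{q=0}=\kappa_0$. For every prime $p$, its $\theta$-linear extension over $R=\F_p$ satisfies
\begin{equation}\label{main}
Q\Sigma_{\kappa(b)}\big(\keq(a)\big)=\keq\big(Q\Sigma_b^K(a)\big)\qquad\text{for all }a,b\in QH_K^*(V;\F_p).
\end{equation}
\end{thma}

For contractible $V$ the operation $Q\Sigma^K$ is classical, and \eqref{main} is the identity of \cite[Theorem B]{Xu}. In general it is the monotone case of the second conjecture in \cite[\S1.4]{Xu}, with zero bulk class. If $\kappa_0$ is onto modulo $p$, then induction on degree shows that $\kappa$ and $\keq$ are onto, so \eqref{main} determines every operation on $X$.

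To prove \eqref{main} we place $p$ marked points symmetrically on a disc. Moving them to the centre gives either side of the identity, according to whether they carry a class from $V$ or from $X$. Moving them to the boundary shows that the count depends only on the image of that class in an equivariant Floer cohomology of $L$. This last step adapts the mechanism of Chen's theorem on the $\Z_p$-equivariant open-closed map \cite{Chen}.

\subsection{Fano quiver moduli}\label{s14}

Take a finite quiver without oriented cycles and a dimension vector $\bn=(n_i)$. Put
\[
V=\bigoplus_{i\to j}\mathrm{Hom}(\C^{n_i},\C^{n_j}),\qquad K=\Big(\prod_iU(n_i)\Big)/U(1),
\]
and, for $0\le\bm\le\bn$, put $c(\bm)=\sum_{i\to j}(m_in_j-n_im_j)$. Assume that $c(\bm)\ne0$ for $\bm\ne0,\bn$. A representation is stable if $c<0$ on all its proper nonzero subrepresentations. We assume that the moduli space $X$ of stable representations is nonempty, and call it a {\bf Fano quiver moduli space}. Examples are Grassmannians, partial flag manifolds, and Kronecker moduli with coprime dimension vector.

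Introduce variables $x_{i,r}$ for $1\le r\le n_i$. Among the integer polynomials in their differences, let $\mc A$ be the invariants of $S_\bn=\prod S_{n_i}$, and let $\mc A_\bm$ be the invariants of $S_\bm\times S_{\bn-\bm}$. We shall see that $\mc A=H^*(BK;\Z)$. Define
\[
\eu_\bm^+=\prod_{i\to j}\ \prod_{r\le m_i,\ s>m_j}(x_{j,s}-x_{i,r}),\qquad
\eu_\bm^-=\prod_{i\to j}\ \prod_{r>m_i,\ s\le m_j}(x_{j,s}-x_{i,r}).
\]
For $\varphi\in\mc A_\bm$, let $\varphi^\bm$ be the result of replacing $x_{i,s}$ by $x_{i,s}+t$ for all $s>m_i$. Summing over $\sigma\in S_\bn/(S_\bm\times S_{\bn-\bm})$, set
\[
\mathrm{rel}_\bm(\varphi)=\sum_\sigma\sigma\left(\frac{\varphi\,\eu_\bm^+-(-1)^{\sum m_i(n_i-m_i)}\,q^{c(\bm)}\,\varphi^\bm\,\eu_\bm^-}{\prod_i\prod_{r\le m_i<s}(x_{i,s}-x_{i,r})}\right).
\]
Let $\mc R\subset\mc A[q,t]$ be the $\Z[q,t]$-span of these elements for $c(\bm)>0$.

\begin{thma}\label{C}
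Let $X$ be a Fano quiver moduli space.
\begin{enumerate}
\item The map $\keq$ induces an isomorphism $\mc A[q,t]/\mc R\cong QH^*(X;\Z)[t]$.
\item For every prime $p$ and every $b\in\mc A$, this isomorphism identifies $Q\Sigma_{\kappa(b)}$ with multiplication by $b(x^p-t^{p-1}x)$ modulo $p$.
\item It is the only $\Z[q,t]$-linear isomorphism which equals $\kappa_0$ at $q=0$ and carries $\nabla=tq\partial_q+c_1^K(V)$ to $tq\partial_q$ plus a matrix independent of $t$. It is computed by the finite recursion \eqref{rec}.
\end{enumerate}
\end{thma}

\begin{rem}
At $q=0$ these are the tautological relations of Franzen--Reineke \cite{FR}. The deformation is a nonabelian form of Batyrev's relations \cite{Bat}, and is modelled on nonabelian shift operators \cite{PT,CCL,Ta}. Over $\C$, presentations of quantum cohomology are known for quiver flag varieties \cite{GK}. Power operations on quasimaps are studied in $K$-theory by Bai--Lee \cite{BL}. The point of Theorem \ref{C} is that it holds over $\Z$ and computes the operations of \cite{SW} themselves, for all classes and all primes.
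\end{rem}

\subsection{The general situation}

We do not remove monotonicity, and we do not prove that our maps agree with the counts of affine vortices. Theorems \ref{A} and \ref{B} contain the statements of the two theorems of \cite{Xu}, and their proofs do not use those theorems.

\section{Holomorphic discs and quantum Kirwan map}\label{s2}

\subsection{Conventions}

Each identity to be proved involves classes of bounded degree. We fix an integer $k$ exceeding these degrees by at least two, and discard the powers $q^d$ with $d>k$. Put $W=S^{2k+1}$. For a closed subgroup $\Gamma\subset S^1$, the manifold $\Wb=W/\Gamma$ approximates $B\Gamma$.

Embed $K$ in $U(n)$, and let $E=E_N$ be the manifold of linear isometries $\C^n\to\C^N$. It has a free $K$-action $g\cdot e=eg^{-1}$ and a commuting transitive $U(N)$-action. We take $N$ so large that $E$ is $(k+2)$-connected, and enlarge it when necessary. Put $B=E/K$, and $Z_B=(E\times Z)/K$ for a $K$-space $Z$. Then $H^*(Z_B)=H_K^*(Z)$ in our range of degrees.

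A \emph{pseudocycle} is a smooth map from an oriented manifold, with precompact image, whose limit set is covered by manifolds of dimension smaller by at least two. It has an integral homology class, which is invariant under cobordism. In a generic Morse complex this class is given by the intersection numbers with ascending manifolds \cite{Sch,Zin}. A pseudocycle $(\inn,\out):\mc M\to Z_1\times Z_2$, with $Z_2$ oriented, defines a map
\[
\out_!\,\inn^*:H^*(Z_1;R)\to H^*(Z_2;R)
\]
by cap product, projection and Poincar\'e duality. Generic fibre products give compositions of such maps. In all our cases $\dim\mc M-\dim Z_2$ is even, so composition introduces no signs.

Besides Gromov compactness, we use two standard analytic facts.
\begin{itemize}
\item[(T)] Let $J$ vary on an open set met by every nonconstant sphere. Then the universal space of chains of distinct simple $J$-spheres is cut out transversally, and evaluation at the two ends is a submersion \cite[\S\S3.4, 6.2, 6.3]{MS}.
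\item[(G)] A regular rigid solution with interior nodes, or with broken strip-like necks, glues to exactly one nearby solution for each large neck length. The glued solution is regular and has the glued orientation. One may include finite-dimensional parameters, and finitely many smooth constraints on the restriction of the map to a compact set away from the necks. See \cite[Chapter 10]{MS}, \cite[\S\S9, 12]{Sei}, and \cite{Hu} for families.
\end{itemize}

\subsection{The moment correspondence}

Put $M=V\times X^-$, and embed $L$ as a Lagrangian by $x\mapsto(x,[x])$. Let $D\subset\C$ be the closed unit disc. We write maps $(D,\partial D)\to(M,L)$ as $\bu=(u,v)$.

\begin{lemma}\label{deg}
The area of $\bu$ is an integer $d$, called its degree, and the Maslov index of $\bu$ is $2d$.
\end{lemma}

\begin{proof}
Glue the principal bundles $D\times K$ and $v^*L$ over $S^2=D\cup\overline D$, using the section $u|_{\partial D}$ of the second. The map $u$ and the projection $v^*L\to L$ give an equivariant map from the glued bundle to $V$, hence a sphere in $V_K$. On this sphere $[\omega+\mu]$ evaluates to the area of $\bu$. Along $L$ we have $TV=TX\oplus\mathfrak k_\C$, and $TL$ is the sum of $\mathfrak k$ and the diagonal of $TX$. Hence $2c_1^K(TV)$ evaluates to the Maslov index. Now apply Hypothesis \ref{h3}.
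\end{proof}

The same holds for spheres in $M$. Thus every disc or sphere bubble has degree at least one.

The isomorphism $TL=(TX\oplus\mathfrak k)|_L$ gives a relative spin structure on $L$. Concretely, we trivialize $v^*TX$ over $D$, which trivializes $TL$ along $\partial D$. Pinching a circle parallel to $\partial D$ then splits the linearized problem into a trivial problem on a disc and a complex problem on a sphere. This orients its determinant line \cite[\S8.1]{FOOO}, with the following properties.
\begin{itemize}
\item[(O1)] Changing the boundary trivialization by the nontrivial element of $\pi_1(SO)$ reverses the orientation.
\item[(O2)] For a fixed boundary trivialization, the orientation is compatible with complex modifications in the interior, such as gluing a sphere or requiring a jet to vanish.
\end{itemize}
The connected group $S^1\times K$ preserves these orientations.

\subsection{Perturbations and gauge maps}

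We consider two situations. Either $\ell=0$ and $\Gamma$ is arbitrary, or $\ell\in\{1,p\}$ and $\Gamma=\Z_\ell$. The marked points are $z_0=0$ and $z_j=\frac12\xi^j$ for $1\le j\le\ell$, where $\xi=e^{2\pi i/\ell}$. The group $\Gamma\times K$ acts on maps by $((\zeta,g)\bu)(z)=g\,\bu(\zeta^{-1}z)$.

A {\bf datum} is a $\Gamma\times K$-invariant family $(J,\nu)$ parametrized by $(w,e)\in W\times E$. Here $J$ is a domain-dependent compatible almost complex structure on $M$, and $\nu$ is a one-form on $D$ with values in vector fields on $M$. We impose two conditions.
\begin{itemize}
\item[(P1)] Where $f\ge C$, the structure $J$ is the product of $J_V$ and a structure on $X^-$. Where $f\ge C+1$, the $V$-component of $\nu$ vanishes.
\item[(P2)] Near the marked points, $J$ is a product of structures on $V$ and $X^-$.
\end{itemize}
The equation is
\begin{equation}\label{CR}
(d\bu-\nu_{w,e}(\bu))^{0,1}=0\quad\text{with respect to }J_{w,e},\qquad\bu(\partial D)\subset L.
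\end{equation}
By the maximum principle, solutions stay in $\{f\le C+1\}$. By Hypothesis \ref{h2}, a nonconstant sphere bubble in $V$ stays in $\{f\le C\}$ and meets $\{f<C\}$.

Fix a product structure on $M$ with first factor $J_V$. Call a datum {\bf small} if its metrics are within a factor of two of the fixed one, and $\int_D\sup_M|\nu|^2<\frac1{10}$. Small data form a connected set. Let $\Omega\subset D$ be a thin collar of $\partial D$, or a $\Gamma$-invariant union of half-discs in this collar, and put $I=\Omega\cap\partial D$. For a small datum the energy identity shows that solutions have $d\ge0$, and that in the fixed metric
\begin{equation}\label{bound}
\int_\Omega|d\bu|^2<10(k+1)\qquad\text{if }d\le k.
\end{equation}
This bound is independent of $N$.

The parameter $e$ is needed to make spheres in $V$ regular. On the other hand, we want to count discs modulo $K$, with no extra parameter. We therefore tie $e$ to the disc, in a way that ignores bubbles. Equivariant maps from configuration spaces to $EK$ are used for vortices in \cite{CGMS}.

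\begin{lemma}\label{gauge}
For large $N$ there is a smooth map $\Theta(w,\bu)\in E$, defined for all $\bu$ in $\{f\le C+1\}$ satisfying \eqref{bound}, which is $\Gamma$-invariant and $K$-equivariant. It depends only on $(w,\bu|_I)$ and is continuous for the $L^2$ topology on $\bu|_I$. Any two such {\bf gauge maps} are homotopic after enlarging $N$.
\end{lemma}

\begin{proof}
Since $K$ acts freely on $L$, there is a smooth equivariant map $\iota:L\to E_{N_0}$ for some $N_0$. Let $\mc K$ be the $L^2$ closure of the set of matrix-valued functions $\iota\circ\bu|_I$. It is compact, because the trace $W^{1,2}(\Omega)\to L^2(I)$ is compact. Its elements take values in $E_{N_0}$ almost everywhere.

Let $(w,\gamma)\in W\times\mc K$. As $\Gamma$ acts freely on $W$, there is a smooth invariant function $\chi$ on $W\times I$ such that $\chi(w,\cdot)$ is an approximate delta function at a Lebesgue point of $\gamma$. Then the matrix $\int_I\chi(w,\cdot)\gamma$ is injective. This is an open condition, so finitely many functions $\chi_1,\dots,\chi_r$ suffice for all $(w,\gamma)$. The matrix
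\[
F(w,\bu)=\Big(\int_I\chi_i(w,z)\,\iota(\bu(z))\,|dz|\Big)_{i\le r}:\C^n\to\C^{rN_0}
\]
is then always injective, and we set $\Theta=F(F^*F)^{-1/2}$.

Given $\Theta_0$ and $\Theta_1$, enlarge $N$ and move $\Theta_1$ by a path in $U(N)$ until the two have orthogonal ranges. Then use $\cos s\,\Theta_0+\sin s\,\Theta_1$.
\end{proof}

\subsection{The moduli spaces}

Define
\[
\mc M_{d,\ell}=\big\{(w,e,\bu)\ \big|\ \bu\text{ has degree }d\text{ and solves \eqref{CR}},\ e=\Theta(w,\bu)\big\}\big/(\Gamma\times K).
\]
Its expected dimension is $\dim\Wb+\dim X+2d$. We orient it as above, so that constant discs give $\Wb\times X$. Put $Y=M_B=V_B\times X$. There are evaluation maps
\begin{align*}
\inn&=\big[w,[e,\bu(z_1)],\dots,[e,\bu(z_\ell)],[e,u(0)]\big]\in W\times_\Gamma(Y^\ell\times V_B),\\
\out&=([w],v(0))\in\Wb\times X.
\end{align*}

\begin{prop}\label{pseudo}
For a generic small datum, $(\inn,\out)$ is a pseudocycle. Its class is independent of the datum and of the gauge map. The class is also unchanged along any path of marked $\Gamma$-discs containing $\Omega$, equipped with data for which \eqref{bound} holds.
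\end{prop}

\begin{proof}
\emph{Transversality.} A \emph{decorated solution} is a point of $\mc M_{d',\ell}$ with the following additional structure. For each $z_j$ and each factor of $M$ there is a chain, possibly empty, of distinct simple spheres in that factor. The chain is holomorphic for $J_{w,e,z_j}$, starts at the value of $\bu$ at $z_j$, and has a marked endpoint.

The action on $W\times E$ is free, so invariance does not restrict the datum at a single $(w,e)$. Let $\eta$ annihilate the image of the linearized universal problem at a decorated solution. Varying $\nu$ shows that the disc component of $\eta$ vanishes near $\partial D$. In the interior, away from the marked points, this component solves the adjoint equation. So it vanishes by unique continuation. Varying $\bu$ near $z_j$ now kills the components of $\eta$ for the attaching conditions. Fact (T) kills those for the chains. Finally, varying $e$ kills the component for the equation $e=\Theta(w,\bu)$.

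By the Sard--Smale theorem, decorated solutions are regular for generic data. If there are $s$ spheres of total Chern number $c$, they form a manifold of dimension
\begin{equation}\label{dim}
\dim\Wb+\dim X+2d'+2c-2s.
\end{equation}

\emph{The limit set.} Take a divergent sequence in $\mc M_{d,\ell}$. A subsequence converges, away from finitely many points of $D$, to a solution $(w,e,\bu)$ of \eqref{CR}. Its degree $d'$ is less than $d$ by Lemma \ref{deg}. The boundary values converge in $L^2$ by dominated convergence, so $e=\Theta(w,\bu)$ still holds.

The values at $z_j$ converge to a point on the tree of spheres attached at $z_j$. By (P2) this tree projects holomorphically to each factor. In each factor, keep a shortest chain of underlying simple spheres leading to the limit point. Discard all other bubbles, including all disc bubbles. The limit of $(\inn,\out)$ is then the evaluation of a decorated solution with $d'+c\le d$. If $s=0$ we have $d'<d$. In every case \eqref{dim} is at most $\dim\mc M_{d,\ell}-2$.

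\emph{Invariance.} The same argument applied to a generic path gives a cobordism. Extending a datum from $E_N$ to $E_{N'}$ changes neither the moduli space nor its regularity. So Lemma \ref{gauge} gives independence of $\Theta$ and of $N$.
\end{proof}

Disc bubbling does occur in codimension one. The proof shows that the evaluation map collapses these boundary strata.

\subsection{The quantum Kirwan map and its special values}

Take $\ell=0$ and $\Gamma=S^1$, and define
\begin{equation}\label{defk}
\keq(a)=\sum_{d\ge0}q^d\,\out_!\,\inn^*(a),\qquad\kappa=\keq|_{t=0},
\end{equation}
where the $d$-th term uses $\mc M_{d,0}$. This map is $R[q,t]$-linear, preserves degrees, and is natural in $R$. Transverse restriction to a smaller sphere $W$ shows that it is independent of $k$.

\begin{lemma}\label{special}
We have $\keq|_{q=0}=\kappa_0$ and $\keq(1)=1$. Formula \eqref{defk} with $\Gamma=\Z_p$ and $R=\F_p$ gives the $\theta$-linear extension of $\keq$. With $\Gamma=1$ it gives $\kappa$.
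\end{lemma}

\begin{proof}
For $d=0$ we may take $\nu=0$. The solutions are then constant and regular, and $\out$ identifies $\mc M_{0,0}$ with $\Wb\times X$. The point $[e,u(0)]$ lies in $L_B$, where $a\in H_K^*(V)$ restricts to the pullback of $\kappa_0(a)$. This proves the first claim. The second follows by degree.

An $S^1$-invariant datum and gauge map may also be used for finite $\Gamma$. The moduli space for $\Gamma$ is then the pullback of the one for $S^1$ along the circle bundle $W/\Gamma\to W/S^1$. Base change and $H^*(\Wb)$-linearity give the remaining claims.
\end{proof}

\section{Quantum Steenrod operation}\label{s3}

In this section and the next we treat two cases together. Either $\ell=p$, $\Gamma=\Z_p$ and $R=\F_p$, or $\ell=1$, $\Gamma=1$ and $R$ is arbitrary. For homogeneous $b\in H^*(Z;R)$, let
\[
P(b)\in H^{\ell|b|}(W\times_\Gamma Z^\ell;R)
\]
be Steenrod's external power, the class of the equivariant cocycle $b^{\otimes\ell}$ \cite[Chapter VII]{SE}. For $\ell=1$ it is $b$.

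\subsection{The operations on $V$ and on $X$}

Give $S^2=\C\cup\{\infty\}$ the marked points $z_0,\dots,z_\ell,\infty$, and a small invariant datum with target $V$ satisfying (P1). Let $\mc S_d$ be the space of triples $(w,e,u)$ modulo $\Gamma\times K$, where $u:S^2\to V$ is a solution of Chern number $d$. There is no gauge equation here. Evaluation at $z_1,\dots,z_\ell,z_0$ and at $\infty$ gives
\[
\inn:\mc S_d\to W\times_\Gamma(V_B^\ell\times V_B),\qquad\out:\mc S_d\to\Wb\times V_B.
\]
For $d>0$ this is a pseudocycle, by the proof of Proposition \ref{pseudo}. For $d=0$ and $\nu$ close to zero, $\out$ is a diffeomorphism. Set
\[
Q\Sigma^K_b(a)=\sum_dq^d\,\out_!\,\inn^*\big(P(b)\cup a\big).
\]
We extend this $q$-linearly in $a$. For $b=\sum q^jb_j$ we put $Q\Sigma^K_b=\sum q^{\ell j}Q\Sigma^K_{b_j}$.

The same construction, with target $X$ and trivial group, defines $Q\Sigma$. Written with Morse cochains as in \S\ref{s42}, it is the definition of \cite{SW}; for torus actions compare \cite{Lee}. The term $d=0$ is multiplication by the total Steenrod power $St(b)$, which is the restriction of $P(b)$ to the diagonal. For $\ell=1$ the operations are the quantum products $b*a$.

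\subsection{Moving the marked points to the centre}

For $\beta\in H^*(Y)$ and $a\in H^*(V_B)$, use the disc spaces $\mc M_{d,\ell}$ to define
\[
\Phi_\beta(a)=\sum_dq^d\,\out_!\,\inn^*\big(P(\beta)\cup a\big)\in H^*(\Wb\times X)[q].
\]
Extend it to $\beta\in H^*(Y)[q]$ by the rule used for $Q\Sigma^K$. Classes on $V_B$ and on $X$ are regarded as classes on $Y$ by pullback.

\begin{prop}\label{split}
For homogeneous $b\in QH_K^*(V;R)$ and $b'\in QH^*(X;R)$,
\[
\Phi_b(a)=\keq\big(Q\Sigma_b^K(a)\big),\qquad\Phi_{b'}(a)=Q\Sigma_{b'}\big(\keq(a)\big).
\]
For $\ell=1$, read $\kappa$ in place of $\keq$.
\end{prop}

\begin{proof}
We may assume that $b$ and $b'$ do not involve $q$. We use product data, so that \eqref{CR} splits into an equation for $u$ and one for $v$. The transversality argument above works within this class.

By Lemma \ref{special}, the coefficient of $q^d$ in $\keq(Q\Sigma_b^K(a))$ is computed by
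\[
\mc Z=\bigsqcup_{d'+d''=d}\mc S_{d'}\times_{\Wb\times V_B}\mc M_{d'',0}.
\]
A point of $\mc Z$ is a triple $(w,e,\bu)$ modulo $\Gamma\times K$, in which the domain of $u$ is $D$ with $\infty\in S^2$ attached at $0$. Deform the data so that, near the node, $\nu$ vanishes and both branches carry the same $z$-independent structure $J_{w,e}$.

The proof of Proposition \ref{pseudo} applies to $\mc Z$ and to this deformation. The only new limits have spheres between the two branches. We reduce these to one simple chain on each branch, or to a single simple chain once the two structures agree. The count \eqref{dim} is the same. So the deformation preserves the class of $\mc Z$.

Smooth the node by $z=\epsilon z'$, where $z'$ is the coordinate on the sphere and $\epsilon>0$. This is $\Gamma$-equivariant and leaves $\Omega$ untouched. It gives a small datum on $D$ with marked points $\epsilon z_j$, and this datum computes $\Phi_b$.

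Fix an ascending manifold of codimension $\dim\mc Z$ for a generic Morse function on the target of $(\inn,\out)$. It meets $\mc Z$ in finitely many regular points, and its closure misses the decorated strata. Hence, as $\epsilon\to0$, discs satisfying this incidence condition converge to those points. The gauge equation is a constraint on $\bu|_I$, so (G) gives a bijection between the two sets for small $\epsilon$. It preserves signs by (O2). The two pseudocycles therefore have the same class, which proves the first formula.

For the second formula, attach a sphere to the domain of $v$ instead, using $z'=\epsilon/\bar z$. This turns holomorphic maps to $X$ into holomorphic maps to $X^-$. It commutes with rotations and preserves the rays through the marked points. The node is at $z'=0$ and the output is at $z'=\infty$. So the fibre product computes $Q\Sigma_{b'}\circ\keq$, and the same argument applies once the signs are checked.

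Gluing a sphere of Chern number $c$ in $X$ changes the trivialization of $v^*TX$ on $\partial D$ by $c$ modulo $2$. By (O1) this contributes $(-1)^c$. The deformations of the sphere which fix the node have complex index $c$, so passing from $X^-$ to $X$ contributes $(-1)^c$ as well. The two signs cancel.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s4}

We write $C(Z)$ for the Morse cochain complex of an exhausting function on $Z$. Inputs are imposed by ascending manifolds and outputs by descending manifolds. All discs lie in a fixed compact set, so only finitely many critical points matter.

\subsection{A Floer complex over $B$}

We use the Floer theory of families in the form given by Hutchings \cite{Hu}. Choose a Morse--Smale pair on $B$. Use a connection to lift its upward gradient flow to a $K$-equivariant flow $\psi^s$ on $E$.

Choose a $K$-invariant family $(J_{e,\tau},H_{e,\tau})$, for $e\in E$ and $\tau\in[0,1]$. Here $J$ satisfies (P1) and is close to the fixed structure, and $H$ is a $C^2$-small Hamiltonian supported near $L$. Over a critical point of $B$ we require that $H$, near $L$, is the pullback of a Morse function on $L$ under a Weinstein projection. The chords from $L$ to $L$ over such a point are constant and nondegenerate.

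Let $CF$ be the free $R[q]$-module on pairs consisting of a critical point of $B$ and a chord in the fibre over it. It is graded by the sum of the two Morse indices. The differential counts rigid pairs $(e,\bu)$, modulo $K$ and translation, where $\bu:\mathbb R\times[0,1]\to M$ has boundary on $L$ and solves \eqref{CR} with
\begin{equation}\label{floer}
J=J_{\psi^s(e),\tau},\qquad\nu=X_{H_{\psi^s(e),\tau}}\,d\tau.
\end{equation}
The input is at $s=-\infty$, and the sign of $X_H$ is such that thin strips follow upward gradient lines.

As the chords are constant, a strip closes up to a disc. We weight it by $q^d$, where $d$ is the degree of this disc. Flow lines in $B$ have bounded length, so for small $H$ the energy is at most $d+\frac12$. In particular $d\ge0$, and there is no bubbling when $d=0$. The relative spin structure orients all moduli spaces coherently \cite[Chapter 8]{FOOO}. These orientations descend to the quotients because $K$ is connected.

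Over a constant flow line, regularity follows as usual from a generic choice of $J$. A nonconstant flow line is embedded in $B$, so over it one may vary $H$ at each point of the strip. Removing a bubble lowers the index by at least two. Hence the only bubbles affecting the square of the differential are Maslov index two discs on a constant strip over a critical point. Their contributions from the two sides of the strip cancel, as in \cite{Oh1}. Thus $CF$ is a complex.

A \emph{cap} is a disc with one interior marked point and one outgoing strip-like end. Give it a generic $K$-invariant datum depending on $e\in E$, which satisfies (P1) and (P2) and equals \eqref{floer} on the end. Count rigid pairs $(e,\bu)$ modulo $K$, with an input from $C(Y)$ at the marked point. This defines the closed-open map
\[
CO:C(Y)[q]\to CF.
\]
Bubbles are excluded from spaces of dimension at most one by the argument of Proposition \ref{pseudo}. So $CO$ is a chain map.

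\begin{lemma}\label{onto}
The map $H^*(X)[q]\to H^*(CF)$ induced by $CO$ is onto in degrees at most $k$.
\end{lemma}

\begin{proof}
First work modulo $q$, where no bubbling occurs. We may then move the marked point of the cap to the boundary. This shows that $CO$ is homotopic to the restriction from $Y$ to $L_B$, followed by the PSS map $C(L_B)\to CF/qCF$.

Choose on $L_B$ a gradient-like flow which covers the flow on $B$. The PSS map respects the filtration by Morse index in $B$. On the associated graded it is a sum, over the critical points of $B$, of the ordinary PSS maps from the Morse complex of $L$ to its local Floer complex. These are quasi-isomorphisms (see \cite{Oh2} and \cite[\S12e]{Sei}). Hence $H^*(CF/qCF)\cong H^*(L_B)$.

The composite $H^*(X)\to H^*(Y)\to H^*(L_B)$ is pullback along the bundle $L_B\to X$. Its fibre is $E$, so this map is bijective in degrees at most $k+1$.

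Let $Z$ be the cone of $C(X)[q]\to CF$. We have shown that $H^i(Z/qZ)=0$ for $i\le k$. So $q:H^{i-2}(Z)\to H^i(Z)$ is onto for $i\le k$. Since $Z$ is bounded below, $H^i(Z)=0$ for $i\le k$.
\end{proof}

\subsection{Moving the marked points to the boundary}\label{s42}

For $\ell=p$, give $W$ its standard free cell structure, with cells $\xi^j\Delta_i$ in each dimension $i$ \cite[\S2]{SW}. Let $W_*$ be its cellular chain complex. The $\Delta_i$ form a basis of $H_*(\Wb;\F_p)$. For $\ell=1$ we need only a point $\Delta_0$. The next lemma is classical \cite{SE}.

\begin{lemma}\label{power}
Let $Z$ be a complex over $R$, and let $i\le k$. For cocycles $\beta\in Z$ of a fixed degree, the class of $\Delta_i\otimes\beta^{\otimes\ell}$ in $H(W_*\otimes_\Gamma Z^{\otimes\ell})$ is additive in $\beta$. It vanishes if $\beta$ is exact.
\end{lemma}

\begin{proof}
The case $\ell=1$ is trivial. Let $\ell=p$, and let $\mathsf N$ be the sum of the elements of $\Gamma$. The mixed terms of $(\beta+\beta')^{\otimes p}$ have the form $\mathsf N\gamma$ for a cocycle $\gamma$. We have $\Delta_i\otimes\mathsf N\gamma=\mathsf N\Delta_i\otimes\gamma$. Modulo $p$, the chain $\mathsf N\Delta_i$ is a reduced cycle in the sphere $W$, hence a boundary. This proves additivity.

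A nonzero exact $\beta$ spans, together with a primitive, an acyclic subcomplex $Z'$. The complex $W_*\otimes_\Gamma Z'^{\otimes p}$ is acyclic, because $W_*$ is bounded and free over $\Gamma$.
\end{proof}

\begin{prop}\label{vanish}
For $\beta\in H^*(Y)[q]$ of a fixed degree, $\Phi_\beta(a)$ is additive in $\beta$. It vanishes if $CO(\beta)=0$ in $H^*(CF)$.
\end{prop}

\begin{proof}
\emph{Step 1: a cochain formula.} Choose generic maps $U_0,\dots,U_\ell:W\to U(N)$ close to the identity. We require that $U_0$ is $\Gamma$-invariant, and that $U_{j+1}(\xi w)=U_j(w)$ cyclically in $1\le j\le\ell$. In the evaluation at $z_j$, replace $e$ by $U_j(w)e$. This composes $\inn$ with a diffeomorphism isotopic to the identity, so it does not change $\Phi$.

As $U(N)$ acts transitively on $B$, the argument of Proposition \ref{pseudo} now makes the evaluation transverse to all products of cells of $W$ with ascending and descending manifolds. Counting rigid intersections gives a chain map
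\[
\phi:\big(W_*\otimes_\Gamma C(Y)^{\otimes\ell}\big)\otimes C(V_B)\to C(X)[q],
\]
which we extend $q$-multilinearly. By definition $P(\beta)$ is dual to $W\times_\Gamma\beta^{\times\ell}$, where a Morse cocycle is viewed as a sum of ascending manifolds. Hence
\begin{equation}\label{slant}
\big[\phi(\Delta_i\otimes\beta^{\otimes\ell}\otimes a)\big]=\pm\,\Phi_\beta(a)/[\Delta_i].
\end{equation}
The right side is a slant product, and the sign depends only on $i$ and the parities of $|a|$ and $|\beta|$. By Lemma \ref{power}, \eqref{slant} remains true when $\beta$ involves $q$, and $\Phi_\beta$ is additive.

\emph{Step 2: an operation on Floer cochains.} Remove the boundary points $\xi^j$ from $D$. Choose incoming strip-like ends at these punctures, permuted by $\Gamma$, and take $\Omega$ to be a union of half-discs away from the ends. Choose an invariant datum which, on the $j$-th end, is \eqref{floer} with $e$ replaced by $U_j(w)e$.

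We take $H$, and $\nu$ outside the ends, so small that $\frac12\int|d\bu-\nu|^2\le d+\frac12$ for $d\le k$. Then \eqref{bound} holds and $\Theta$ is defined. There is no circularity, since $\Theta$ and $N$ were chosen using only the bound \eqref{bound}.

Count the rigid solutions with $e=\Theta(w,\bu)$, with $w$ in a given cell, with given limits on the ends, and with the same incidence conditions at $0$ as in Step 1. Transversality is obtained as in Step 1, and bubbling has codimension at least two after the reduction used in \eqref{dim}. So a one-dimensional space ends only when a Morse or Floer trajectory breaks, or when $w$ reaches the boundary of its cell. We obtain a chain map
\[
\Psi:\big(W_*\otimes_\Gamma CF^{\otimes\ell}\big)\otimes C(V_B)\to C(X)[q].
\]
To see that it descends to $\otimes_\Gamma$, recall that a solution is oriented by closing its ends with constant caps. Rotation preserves the orientation for the resulting disc, and it permutes the determinant lines of the caps with the Koszul sign.

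\emph{Step 3: gluing.} Attach a copy of the cap defining $CO$ to each end, with a neck of length $T$. Give the $j$-th cap the parameter
\[
e_j=\psi^{-T}(U_j(w)e).
\]
The data then match exactly along the necks. We obtain a $\Gamma$-disc with $\ell+1$ marked points, and an invariant datum depending on $(w,e)$.

The energy estimate is uniform in $T$, because flow lines in $B$ have bounded length. Shortening the necks therefore joins this datum to a small one, with \eqref{bound} valid throughout. By Proposition \ref{pseudo} it computes $\Phi$. Evaluating at $z_j$ with $e_j$ in place of $e$ again changes $\inn$ only by an isotopy. Hence the resulting counts $\phi_T$ satisfy \eqref{slant}.

As $T\to\infty$, each neck breaks together with its flow line in $B$. The dimension count excludes bubbles and additional Floer trajectories. So rigid solutions converge to a rigid solution from Step 2 together with $\ell$ rigid caps. Only finitely many moduli spaces are involved. By (G), for large $T$,
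\[
\phi_T=\Psi\circ\big(1\otimes CO^{\otimes\ell}\otimes1\big).
\]
These finite regular counts are unchanged by the further small perturbation that makes the glued datum generic.

If $CO(\beta)$ is exact, then so is $\Delta_i\otimes CO(\beta)^{\otimes\ell}$ by Lemma \ref{power}. Thus \eqref{slant} vanishes for all $i$, and $\Phi_\beta(a)=0$.
\end{proof}

\subsection{End of the proof}

Let $b\in QH^*_K(V;R)$ be homogeneous. By Lemma \ref{onto} there is $b'\in QH^*(X;R)$ of the same degree with $CO(b-b')=0$. Proposition \ref{vanish} gives $\Phi_b=\Phi_{b'}$. This holds for $\ell=1$ and, when $R=\F_p$, for $\ell=p$. We use the same Floer complex in both cases, hence the same $b'$.

For $\ell=1$, Proposition \ref{split} gives
\[
\kappa(b*a)=b'*\kappa(a).
\]
Taking $a=1$ shows that $b'=\kappa(b)$. So $\kappa$ is multiplicative. For $\ell=p$, Proposition \ref{split} now gives \eqref{main}. The special values were found in Lemma \ref{special}. This proves Theorems \ref{A} and \ref{B}. \qed

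\section{Proof of Theorem \ref{C}}\label{s5}

\subsection{Relations for linear quotients}

Let $V$ be any unitary representation of $K$, with a moment map satisfying Hypotheses \ref{h1} and \ref{h3}. Hypothesis \ref{h2} holds with $J_V=i$ and $f(x)=|x|^2$.

Let $\lambda:S^1\to K$ be a homomorphism, with centralizer $K_\lambda$ and weight spaces $V^{(j)}\subset V$. Put $c(\lambda)=\sum_jj\dim V^{(j)}$. Let $\varepsilon(\lambda)=\pm1$ be the class of $\mathrm{Ad}\circ\lambda$ in $\pi_1(SO)$. Writing $\C_r$ for the representation of $S^1$ of weight $r$, let $\eu_\lambda\in H^*(BK_\lambda)[t]$ be the Euler class of
\begin{equation}\label{jets}
\bigoplus_{j>0}\ \bigoplus_{r=0}^{j-1}\ \C_{-r}\otimes V^{(j)}.
\end{equation}
The automorphism $(\zeta,g)\mapsto(\zeta,\lambda(\zeta)g)$ of $S^1\times K_\lambda$ induces a map $\varphi\mapsto\varphi^\lambda$ on $H^*(BK_\lambda)[t]$. On a weight $x$ it is $x\mapsto x+\langle x,\lambda\rangle t$. Finally, let $\pi_!$ be integration along $BK_\lambda\to BK$.

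\begin{prop}\label{hecke}
If $c(\lambda)\ge0$ and $\varphi\in H^*(BK_\lambda;\Z)[t]$, then
\[
\keq\,\pi_!(\varphi\,\eu_\lambda)=\varepsilon(\lambda)\,q^{c(\lambda)}\,\keq\,\pi_!(\varphi^\lambda\,\eu_{-\lambda}).
\]
\end{prop}

\begin{proof}
Repeat Section \ref{s2} with $\ell=0$, but require the data to be invariant only under $S^1\times K_\lambda$, and divide only by this group. We get pseudocycles $\mc N_d$ with input $([w],[e])\in\Wb\times E/K_\lambda$. Their classes are independent of the data. For a $K$-invariant datum, $\mc N_d$ is the pullback of $\mc M_{d,0}$ along $E/K_\lambda\to B$. So the $\mc N_d$ define the map $\keq\circ\pi_!$.

Now take product data independent of $e$. On $V$ use the structure $i$, and a term $\nu_V$ supported in a small neighbourhood of $\partial D\times L$. The action is free near $L$, and every disc passes through this neighbourhood. Hence such data suffice for transversality.

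Near $0$ the map $u$ is holomorphic. Let $\mc N_d^\lambda\subset\mc N_d$ be the locus where, for each $j>0$, the $V^{(j)}$-component of $u$ vanishes to order $j$ at $0$. This is the zero set of a jet, which is a section of the bundle associated with \eqref{jets}. As $V$ contains no spheres, the jet converges under Gromov convergence to the jet of the principal component.

Dividing these components by $z^j$ exhibits the zero set as the solution space of another Cauchy--Riemann problem, to which our transversality argument applies. So the jet is generically transverse to zero, also on decorated solutions. It follows that $\mc N_d^\lambda$ is a pseudocycle with class $\eu_\lambda\cap[\mc N_d]$.

Extend the action of $\lambda$ on $V$ to $\C^*$, and put
\[
u'(z)=\lambda(z)^{-1}u(z),\qquad\nu_V'(z,x)=\lambda(z)^{-1}\nu_V(z,\lambda(z)x),\qquad\bu'=(u',v).
\]
The new datum is again invariant, and we can arrange that both data are small and generic. On $\partial D$ we have $\lambda(z)\in K$, so $\bu'$ has boundary on $L$. Its Maslov index is smaller by $2c(\lambda)$. The condition defining $\mc N^\lambda_d$ says exactly that $u'$ has no pole. Thus $\bu\mapsto\bu'$ is a diffeomorphism
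\[
\mc N_d^\lambda(\nu)\cong\mc N_{d-c(\lambda)}^{-\lambda}(\nu'),
\]
and it preserves $\out$. It identifies the two linearized problems complex linearly, while changing the boundary trivialization of $\mathfrak k$ by $\mathrm{Ad}\circ\lambda^{-1}$. By (O1) and (O2), it multiplies orientations by $\varepsilon(\lambda)$.

It remains to compare the inputs. If $(\zeta,g)$ acts on $\bu$, then $(\zeta,\lambda(\zeta)^{-1}g)$ acts on $\bu'$. So $(w,\Theta(w,\bu),\Theta(w,\bu'))$ defines a map
\[
\mc N_d^\lambda\to(W\times E\times E)/(S^1\times K_\lambda),
\]
where the action on the last factor is by $\lambda(\zeta)^{-1}g$. Together with $\out$ this is still a pseudocycle, since both gauge maps ignore bubbles. The two inputs are the two projections $\mathrm{pr}_1,\mathrm{pr}_2$ from this quotient to $\Wb\times E/K_\lambda$. By construction $\mathrm{pr}_1^*\varphi=\mathrm{pr}_2^*\varphi^\lambda$. Summing over $d$ proves the formula.
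\end{proof}

\subsection{The classical relations}

We return to the setting of \S\ref{s14}, with the moment map for which $[\omega+\mu]=c_1^K(V)$. It is proper because the quiver has no oriented cycles. By King \cite{King}, the quotient parametrizes representations that are semistable for $c$. Our assumption makes these stable, so $K$ acts freely on $L$ and $V\qu K=X$.

The assumption also forces $\gcd(n_i)=1$. Hence $\prod U(n_i)$ has a character of weight one on the scalars, and $\prod U(n_i)\cong K\times U(1)$. Let $\lambda=\lambda_\bm$ have weight $0$ on the first $m_i$ coordinates of $\C^{n_i}$ and weight $1$ on the rest. The splitting gives
\[
H^*(BK;\Z)=\mc A,\qquad H^*(BK_\lambda;\Z)=\mc A_\bm.
\]
It also shows that these are the Chow rings of the classifying spaces of the complexified groups.

The weights of $\lambda$ on $V$ are $0$ and $\pm1$. One reads off that
\[
\eu_{\pm\lambda}=\eu^\pm_\bm,\qquad c(\lambda)=c(\bm),\qquad\varepsilon(\lambda)=(-1)^{\sum m_i(n_i-m_i)}.
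\]
By the localization formula, $\pi_!$ is the symmetrization used to define $\mathrm{rel}_\bm$. Proposition \ref{hecke} therefore gives
\begin{equation}\label{kill}
\keq(\mc R)=0.
\end{equation}

The next lemma is the argument of \cite{FR}, with integer coefficients. We use the theorem of King--Walter \cite{KW}: for a projective fine moduli space of representations of an acyclic quiver, the Chow ring is free abelian and maps isomorphically onto integral cohomology.

\begin{lemma}\label{classical}
The map $\kappa_0:\mc A\to H^*(X;\Z)$ is onto. Its kernel is spanned by the classes $\pi_!(\varphi\,\eu_\bm^+)$ with $c(\bm)>0$ and $\varphi\in\mc A_\bm$.
\end{lemma}

\begin{proof}
Let $G=K_\C$, and let $V^{us}$ be the unstable locus. There is an exact sequence of equivariant Chow groups \cite{EG}
\[
CH^G_*(V^{us})\to CH^G_*(V)=\mc A\to CH_*(X)\to0.
\]
Let $\widetilde V_\bm$ be the variety of representations with a chosen subrepresentation of dimension $\bm$. It is a vector bundle over a product of Grassmannians. Its equivariant Chow ring is $\mc A_\bm$, and its pushforward to $V$ is $\varphi\mapsto\pi_!(\varphi\,\eu_\bm^+)$.

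The map $\bigsqcup_{c(\bm)>0}\widetilde V_\bm\to V^{us}$ is proper. Over each Harder--Narasimhan stratum it has an equivariant section, given by the first step of the filtration \cite[\S3]{Re}. So every subvariety of a Borel approximation of $V^{us}$ is the birational image of a subvariety upstairs. Hence the pushforward to $CH_*^G(V^{us})$ is onto.
\end{proof}

\subsection{End of the proof}

\emph{Part (1).} By \eqref{kill}, $\keq$ descends to $\mc A[q,t]/\mc R$. By Lemma \ref{classical}, the induced map is bijective modulo $q$. It is therefore onto, by induction on degree. A homogeneous element of its kernel has the form $qy$. The target has no $q$-torsion, so $y$ is also in the kernel. Induction on degree gives injectivity.

\emph{Part (2).} There are no spheres in $V$, so $Q\Sigma_b^K$ is multiplication by $St(b)$. On even classes $St$ is a ring homomorphism. On the first Chern class of a line bundle it is
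\[
St(x)=\prod_{j\in\F_p}(x+jt)=x^p-t^{p-1}x.
\]
The ring $\mc A\otimes\F_p$ injects into the cohomology of the classifying space of the maximal torus. Hence $St(b)=b(x^p-t^{p-1}x)$. Now apply Theorem \ref{B}.

\emph{Part (3).} Write $c_1=c_1^K(V)$. Since $c_1^\bm=c_1+c(\bm)t$, we have
\[
\nabla\,\mathrm{rel}_\bm(\varphi)=\mathrm{rel}_\bm(c_1\varphi).
\]
So $\nabla$ descends, by (1), to an operator $\nabla'$ on $H^*(X;\Z)[q,t]$. By degree and Lemma \ref{special}, $\keq(c_1)=\kappa(c_1)=c_1(X)+rq$ for an integer $r$. We claim that $\nabla'$ equals
\[
\nabla^X=tq\partial_q+\kappa(c_1)*{}.
\]
The difference $\delta=\nabla'-\nabla^X$ is $\Z[q,t]$-linear, and $\delta(1)=0$.

Choose homogeneous $a_i\in\mc A$ which lift a basis of $H^*(X;\Z)$, and reduce modulo a prime $p$. By (2), $\nabla'$ commutes with $Q\Sigma_{\kappa(a_i)}$. The main theorem of \cite{SW} says that every quantum Steenrod operation commutes with $tq\partial_q+c_1(X)*{}$. Hence $\nabla^X$ also commutes with $Q\Sigma_{\kappa(a_i)}$, and $\delta$ kills the elements $Q\Sigma_{\kappa(a_i)}(1)$.

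At $q=0$ these elements are $\pm t^{(p-1)|a_i|/2}\kappa_0(a_i)$, plus terms of higher degree in $H^*(X)$. So they form a basis over the fraction field of $\F_p[q,t]$; compare \cite[\S2]{PS}. Thus $\delta\equiv0$ modulo every prime. As $H^*(X;\Z)$ is free, $\delta=0$, which proves the claim.

Uniqueness is the usual Birkhoff factorization argument \cite{Gue}. The $a_i$ form a basis of $\mc A[q,t]/\mc R$. In this basis $\nabla=tq\partial_q+\sum_dq^d\mathsf B_d(t)$, where the matrices $\mathsf B_d$ are found from the relations. Let $\mathsf G=1+\sum_{d>0}q^d\mathsf G_d(t)$ be the matrix of an isomorphism as in (3). Let $tq\partial_q+\sum_dq^d\mathsf A_d$ be the transformed operator. Then $\mathsf A_0=\mathsf B_0$, and for $d>0$,
\begin{equation}\label{rec}
d\,t\,\mathsf G_d+[\mathsf A_0,\mathsf G_d]+\mathsf A_d=\mathsf B_d+\sum_{0<j<d}\big(\mathsf G_j\mathsf B_{d-j}-\mathsf A_{d-j}\mathsf G_j\big).
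\end{equation}
The matrix $\mathsf G_d$ is polynomial in $t$, and $\mathsf A_d$ is constant. Comparing positive powers of $t$, from the highest down, determines $\mathsf G_d$. The constant term then determines $\mathsf A_d$. This proves uniqueness. Since $\keq$ preserves degrees, $\mathsf G_d=0$ for $d>\dim_\C X$, so the recursion is finite. \qed

\begin{example}
For $X=\mathbb{CP}^1$ the relations are $x^2\varphi(x)=q^2\varphi(x+t)$. For $p=3$ we find
\[
Q\Sigma_x(1)=\keq(x^3-t^2x)=q^2t+(q^2-t^2)x.
\]
This agrees with the computation for the sphere in \cite{SW}, including the sign of $t$.

For $X=Gr(2,4)$, take two vertices joined by four arrows, with $\bn=(1,2)$. In terms of Schur polynomials, $\bm=(1,1)$ gives $s_{3,j}=q^4s_{j-1}$ for $0\le j\le3$, where $s_{-1}=0$. In the basis of the $s_\mu$ with $\mu\subset(2,2)$, the matrix of $\nabla$ is then independent of $t$. So $\keq(s_\mu)$ is the Schubert class $\sigma_\mu$. For $p=2$ we obtain
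\[
Q\Sigma_{\sigma_{1,1}}(\sigma_{1,1})=\keq(s_{3,3}+ts_{3,2}+t^2s_{2,2})=q^4\sigma_2+q^4t\,\sigma_1+t^2\sigma_{2,2}.
\]
\end{example}

\begin{thebibliography}{CGMS}

\bibitem[BL]{BL} S. Bai and J. H. Lee, \emph{Quantum Adams operations in quasimap K-theory}, arXiv:2510.09335.

\bibitem[Bat]{Bat} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).

\bibitem[CCL]{CCL} K. F. Chan, K. Chan and C. H. E. Lam, \emph{Quantum cohomology, shift operators, and Coulomb branches}, arXiv:2505.23340.

\bibitem[Che]{Chen} Z. Chen, \emph{Quantum Steenrod operations and Fukaya categories}, arXiv:2405.05242.

\bibitem[CGMS]{CGMS} K. Cieliebak, A. R. Gaio, I. Mundet i Riera and D. Salamon, \emph{The symplectic vortex equations and invariants of Hamiltonian group actions}, J. Symplectic Geom. 1 (2002).

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

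\bibitem[FR]{FR} H. Franzen and M. Reineke, \emph{Semistable Chow--Hall algebras of quivers and quantized Donaldson--Thomas invariants}, Algebra Number Theory 12 (2018).

\bibitem[Fu1]{Fu1} K. Fukaya, \emph{Morse homotopy and its quantization}, in Geometric topology (Athens, GA, 1993), AMS, 1997.

\bibitem[Fu2]{Fu2} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, arXiv:1706.02131.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

\bibitem[GK]{GK} W. Gu and E. Kalashnikov, \emph{A rim-hook rule for quiver flag varieties}, arXiv:2009.02810.

\bibitem[Gue]{Gue} M. Guest, \emph{Quantum cohomology via D-modules}, Topology 44 (2005).

\bibitem[Hut]{Hu} M. Hutchings, \emph{Floer homology of families I}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Kin]{King} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

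\bibitem[KW]{KW} A. King and C. Walter, \emph{On Chow rings of fine moduli spaces of modules}, J. Reine Angew. Math. 461 (1995).

\bibitem[LLL]{LLL} S.-C. Lau, N. C. Leung and Y.-L. L. Li, \emph{Equivariant Lagrangian correspondence and a conjecture of Teleman}, arXiv:2312.13926.

\bibitem[Lee]{Lee} J. H. Lee, \emph{Quantum Steenrod operations of symplectic resolutions}, arXiv:2312.02100.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.

\bibitem[Oh1]{Oh1} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993); addendum, 48 (1995).

\bibitem[Oh2]{Oh2} Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Internat. Math. Res. Notices (1996).

\bibitem[PS]{PS} D. Pomerleano and P. Seidel, \emph{The quantum connection and its mod $p$ reduction}, arXiv:2606.28256.

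\bibitem[PT]{PT} D. Pomerleano and C. Teleman, \emph{Quantization commutes with reduction again: the quantum GIT conjecture I}, arXiv:2405.20301.

\bibitem[Rei]{Re} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem[Rez]{Rez} S. Rezchikov, \emph{Noncommutative Cartier formulae}, arXiv:2607.05360.

\bibitem[Sch]{Sch} M. Schwarz, \emph{Equivalences for Morse homology}, Contemp. Math. 246 (1999).

\bibitem[Sei]{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, EMS, 2008.

\bibitem[SW]{SW} P. Seidel and N. Wilkins, \emph{Covariant constancy of quantum Steenrod operations}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem[SE]{SE} N. Steenrod and D. Epstein, \emph{Cohomology operations}, Princeton University Press, 1962.

\bibitem[Tam]{Ta} S. Tamagni, \emph{Nonabelian shift operators and shifted Yangians}, arXiv:2412.17906.

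\bibitem[WW]{WW} K. Wehrheim and C. Woodward, \emph{Pseudoholomorphic quilts}, arXiv:0905.1369.

\bibitem[Wil]{Wi} N. Wilkins, \emph{A construction of the quantum Steenrod squares and their algebraic relations}, Geom. Topol. 24 (2020).

\bibitem[Woo]{Wo} C. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I--III}, Transform. Groups 20 (2015).

\bibitem[Xia]{Xiao} Y. Xiao, \emph{Moment Lagrangian correspondences are unobstructed after bulk deformation}, arXiv:2405.11169.

\bibitem[Xu]{Xu} G. Xu, \emph{Quantum Kirwan map and quantum Steenrod operation}, arXiv:2405.12902.

\bibitem[Zil]{Zil} F. Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem[Zin]{Zin} A. Zinger, \emph{Pseudocycles and integral homology}, Trans. Amer. Math. Soc. 360 (2008).

\end{thebibliography}

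\end{document}
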